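\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Conditional reflection and optimal equilibria of time-inconsistent stopping problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study continuous-time stopping under a discount function with decreasing impatience. An optimal mild equilibrium is known to be a weak and a strong equilibrium for Markov chains, and, under additional hypotheses, for one-dimensional diffusions. We decide both implications in general. The first is always true. On an arbitrary filtration, and without any smoothness of the reward, an optimal mild equilibrium exists and every such equilibrium is weak. For a Hunt process it can be chosen as a stopping region, which gives pure weak equilibria in every dimension. The proof treats the value as a conditionally reflected process and applies the Snell envelope method to its projected equation. The second implication is false. For Brownian motion in any dimension $d\ge2$ and every non-exponential weighted discount function whose weight has a third moment, hyperbolic discounting included, we construct a smooth bounded reward for which no strong equilibrium exists. The same failure occurs in dimension one for some heavy-tailed weights.
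\end{abstract}

\section{Introduction}

The equilibrium approach to non-exponential discounting originates in the work of Strotz \cite{S}. In its stopping version, an agent observes a Markov process $X$ and evaluates a stopping time $\tau$ by $\E_x[\delta(\tau)g(X_\tau)]$, where $g\ge0$ and the discount function shows \emph{decreasing impatience}:
\begin{equation}\label{DI}
\delta(s+t)\ge\delta(s)\delta(t),\quad s,t\ge0 .
\end{equation}
A plan that is best today may be abandoned tomorrow, so one looks for a stopping region $S$ that the agent's future selves will respect. Put $D_t=\inf\{s\ge t:X_s\in S\}$. Following Huang and Nguyen-Huu \cite{HN}, $S$ is a \emph{mild} equilibrium if
\begin{equation}\label{mild0}
\E_x[\delta(D_0)g(X_{D_0})]\ge g(x)\quad\text{for all }x.
\end{equation}
The whole state space satisfies \eqref{mild0}, and two kinds of refinement have been proposed. Huang and Zhou \cite{HZ} call a mild equilibrium \emph{optimal} if it maximizes the left side of \eqref{mild0} for all $x$ at once. The other refinement asks that a self who is told to stop should not wish to wait. A mild equilibrium is \emph{weak} (Christensen and Lindensj\"o \cite{CL}; see also \cite{EWZ}) if
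\begin{equation}\label{weak0}
\limsup_{h\downarrow0}\frac{\E_x[\delta(D_h)g(X_{D_h})]-g(x)}{h}\le0,\quad x\in S,
\end{equation}
and \emph{strong} if, for each $x\in S$, the numerator is nonpositive for all small $h$.

Bayraktar, Zhang and Zhou \cite{BZZ} introduced the last notion and proved, for continuous-time Markov chains, that
\begin{equation}\label{chain}
\text{optimal mild}\ \Longrightarrow\ \text{strong}\ \Longrightarrow\ \text{weak}\ \Longrightarrow\ \text{mild}.
\end{equation}
Bayraktar, Wang and Zhou \cite{BWZ} took up \eqref{chain} for one-dimensional diffusions. They show that optimal mild equilibria are weak, working with piecewise $C^2$ rewards, regions with simple boundary points and a regularity hypothesis on the value. They obtain the strong property under a further assumption. In higher dimensions, Huang and Wang \cite{HW} used potential theory to find a mild equilibrium that is optimal within a subclass. Recently, Jin and Yang \cite{JY} developed a non-Markovian theory with a different solution concept. Luo and Yu \cite{LY} observed that general conditions for the existence of pure weak equilibria are lacking, and gave a sufficient condition based on penalization. To our knowledge, it has remained open in dimension two and higher whether optimal mild equilibria are weak, and whether they are strong.

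In this paper we answer both questions. Our starting point is an idea of Hu, Huang and Li \cite{HHL}. Extending the pointwise reflection of \cite{EKPPQ} and the mean reflection of \cite{BEH}, they study backward equations under a constraint
\begin{equation}\label{cond}
\E[Y_t-G_t\,|\,\mathcal G_t]\ge0,
\end{equation}
enforced by an increasing process adapted to the sub-filtration $(\mathcal G_t)$. They freeze the driver and solve for the conditional mean by a Snell envelope in that sub-filtration. The first example below shows how \eqref{cond} arises in our problem. The second shows the limit of what can be proved.

\emph{Example 1.1.} (A hidden discount rate) Many common discount functions are \emph{weighted} \cite{EWZ}, that is, $\delta(t)=\E[e^{-\lambda t}]$ for a random rate $\lambda$ independent of $X$. Let $(\mathcal G_t)$ be the filtration of $X$, and put
$$G_t=g(X_t),\qquad Y_t=\E\big[e^{-\lambda(D_t-t)}G_{D_t}\,\big|\,\mathcal G_t\vee\sigma(\lambda)\big].$$
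Then \eqref{mild0} is exactly \eqref{cond}. The value $Y_t$ of an impatient type may lie below $G_t$, since only the average over the types is constrained. The stopping decision is not allowed to use $\lambda$.

\emph{Example 1.2.} (Hyperbolic discounting in the plane) Let $X$ be a planar Brownian motion and $\delta(t)=1/(1+t)$. Section 5 constructs a smooth bounded $g$ such that, near the origin,
$$\log g(x)=\tfrac12|x|^2-\tfrac18|x|^4+\tfrac1{18}|x|^6 .$$
Every mild equilibrium stops at the origin. Yet waiting there for a time $h$ yields at least $\delta(h)\E_0[g(X_h)]=g(0)+\frac23h^3+o(h^3)$. So this problem has no strong equilibrium.

Our main results are the following.
\begin{itemize}
\item[(I)] For an arbitrary filtration and a general nonnegative reward process, the optimal mild value solves a reflected backward equation, and every optimal mild equilibrium is weak (Theorems \ref{reflected} and \ref{weak}). For a Hunt process and a continuous reward, an optimal equilibrium is given by a stopping region (Theorem \ref{markov}).
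\item[(II)] For Brownian motion in any dimension $d\ge2$, strong equilibria can fail to exist under every non-exponential weighted discount function whose weight has a third moment (Theorem \ref{high}). They can also fail to exist for $d=1$ (Theorem \ref{one}).
\end{itemize}
The theorems of \cite{HHL} do not apply directly, because stopping resets the value of each type to $G$ instead of shifting all types by a common amount. What we borrow is their method. We freeze the driver of the conditional mean, take the Snell envelope, and return to the original problem with the resulting stopping time. No differential equation and no regularity of the free boundary is needed. Some restriction on the payoff is unavoidable in (I): with running costs, pure weak equilibria need not exist \cite{TWZ}, which motivated the randomized strategies of \cite{BCL}.

The paper is arranged in five sections. Section 2 fixes the framework and constructs an optimal mild equilibrium. Section 3 derives the reflected equation and the weak equilibrium property. Section 4 treats Markov processes, and Section 5 contains the counterexamples.

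\section{Mild equilibria on a general filtration}
\subsection{Preliminary}

Let $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ satisfy the usual conditions, and write $\E_\sigma=\E[\,\cdot\,|\F_\sigma]$ for a stopping time $\sigma$. Stopping times may be infinite. The data are a discount function $\delta$ and a reward process $G$, subject to the following assumptions.
\begin{itemize}
\item[\bf(H1)] $\delta:[0,\infty)\to(0,1]$ is nonincreasing and $C^1$, $\delta(0)=1$, and \eqref{DI} holds.
\item[\bf(H2)] $G$ is nonnegative, adapted and c\`adl\`ag. If stopping times $\tau_n$ increase to $\tau$, then $\limsup_nG_{\tau_n}\le G_\tau$ a.s.\ on $\{\tau<\infty\}$. The variable $\Xi=\sup_t\delta(t)G_t$ is integrable, and $\delta(t)G_t\to0$ a.s.\ as $t\to\infty$.
\end{itemize}
Any product containing $G_\infty$ is set equal to zero. Put
$$\rho=-\delta'(0),\qquad k=\delta'+\rho\delta .$$
Differentiating \eqref{DI} at $s=0$ gives $\delta'\ge-\rho\delta$. Hence
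\begin{equation}\label{bounds}
k(0)=0,\qquad 0\le k\le\rho\delta,\qquad \delta(t-s)G_t\le\Xi/\delta(s)\quad(s\le t).
\end{equation}
We use the optional section theorem and the following fact \cite{DM}. If a measurable process is right-continuous and is dominated on each compact interval by an integrable variable, then its optional projection is right-continuous.

For a stopping time $\tau$, let $R(\tau)$ be the optional projection of $t\mapsto\delta(\tau\vee t-t)G_{\tau\vee t}$. Thus $R_t(\tau)$ is what self $t$ obtains by waiting until $\tau$, and $R_t(\tau)=G_t$ for $t\ge\tau$. By \eqref{bounds}, $R(\tau)$ is right-continuous. If $\tau=\tau'$ on $A\in\F_t$, then $R_t(\tau)=R_t(\tau')$ on $A$.

A \emph{policy} is an optional set $\Sigma\subset[0,\infty)\times\Omega$. Its entry times are $D_\sigma=\inf\{t\ge\sigma:t\in\Sigma\}$, and its value at $\sigma$ is $R_\sigma(D_\sigma)$.

\begin{definition}\label{def}
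In the following conditions, $\sigma$ ranges over bounded stopping times and $(h_n)$ over positive sequences decreasing to zero. A policy is a \emph{mild equilibrium} if $R_\sigma(D_\sigma)\ge G_\sigma$. A mild equilibrium is
\begin{itemize}
\item[\rm(i)] \emph{optimal} if its value at $\sigma$ dominates that of every mild equilibrium;
\item[\rm(ii)] \emph{weak} if $\limsup_n h_n^{-1}\big(R_\sigma(D_{\sigma+h_n})-G_\sigma\big)\le0$ a.s.\ on $\{D_\sigma=\sigma\}$;
\item[\rm(iii)] \emph{strong} if, a.s.\ on $\{D_\sigma=\sigma\}$, $R_\sigma(D_{\sigma+h_n})\le G_\sigma$ for all large $n$.
\end{itemize}
\end{definition}

\begin{remark}
For $G=g(X)$, $\Sigma=\{t:X_t\in S\}$ and $\sigma=0$, we recover \eqref{mild0} and \eqref{weak0}. Some papers use the hitting time $\inf\{t>0:X_t\in S\}$ in place of $D_0$. A region that is mild in that convention is mild in ours. For the optimal policy constructed below the two times coincide, so it is an equilibrium in either convention.
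\end{remark}

\subsection{Existence of an optimal mild equilibrium}

We say that a stopping time $\tau\ge\sigma$ is \emph{sustainable from} $\sigma$ if, almost surely, $R_t(\tau)\ge G_t$ for all $t\ge\sigma$. In words, each intermediate self is willing to wait until $\tau$. By right-continuity it suffices to check the inequality for each fixed $t$ on $\{\sigma<t\}$.

The lattice argument of this subsection adapts the idea of \cite{HZ,HW} that mild equilibria are stable under intersection. It is also close in spirit to \cite{JY}.

\begin{lemma}\label{lattice}
Assume {\rm(H1)--(H2)}.
\begin{itemize}
\item[\rm(a)] If $\tau$ is sustainable from $\theta$, then $R(\tau)\ge R(\theta)$. If, in addition, $\theta$ is sustainable from $\sigma$, then so is $\tau$.
\item[\rm(b)] If $\tau$ is sustainable from $\sigma$ and $\theta\ge\sigma$, then $\tau\vee\theta$ is sustainable from $\theta$.
\item[\rm(c)] Among the stopping times sustainable from $\sigma$ there is a largest one, denoted by $T_\sigma$.
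\end{itemize}
\end{lemma}
\begin{proof}
For fixed $t$, inequality \eqref{DI} gives
$$R_t(\tau)\ge\E_t\big[\delta(\theta\vee t-t)R_{\theta\vee t}(\tau)1_{\{\theta<\infty\}}\big]\ge\E_t\big[\delta(\theta\vee t-t)G_{\theta\vee t}\big]=R_t(\theta).$$
This proves (a). Assertion (b) holds because $R_t(\tau\vee\theta)=R_t(\tau)$ for $t\ge\theta$.

The family in (c) contains $\sigma$, and by (a) and (b) it is stable under maxima. Its essential supremum $\tau$ is therefore the limit of an increasing sequence $(\tau_n)$ in the family. By (H2), \eqref{bounds} and the conditional Fatou lemma, $R_t(\tau)\ge\limsup_nR_t(\tau_n)\ge G_t$ on $\{\sigma\le t\}$. So $\tau$ belongs to the family.
\end{proof}

\begin{lemma}\label{flow}
Assume {\rm(H1)--(H2)}. The following statements hold almost surely.
\begin{itemize}
\item[\rm(a)] $T_\sigma=T_\theta$ on $\{\sigma=\theta\}$.
\item[\rm(b)] If $\sigma\le\theta$, then $T_\sigma\le T_\theta$, with equality on $\{\theta\le T_\sigma\}$. In particular, $T_{T_\sigma}=T_\sigma$.
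\item[\rm(c)] If $\sigma_n\downarrow\sigma$, then $T_{\sigma_n}\downarrow T_\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
The stopping time equal to $T_\sigma$ on $\{\sigma=\theta\}$, and to $\theta$ elsewhere, is sustainable from $\theta$. By symmetry, this gives (a).

Lemma \ref{lattice}(b) gives $T_\sigma\le T_\theta$ when $\sigma\le\theta$. Let $\theta'=\theta\wedge T_\sigma$. Then $T_{\theta'}\ge T_\sigma\ge\theta'$, so $T_{\theta'}$ is sustainable from $T_\sigma$. By Lemma \ref{lattice}(a) it is also sustainable from $\sigma$. Hence $T_{\theta'}=T_\sigma$, and (b) follows from (a).

For (c), let $\tau=\lim_nT_{\sigma_n}\ge T_\sigma$ and fix $t$. On the event $\{\sigma_n\le t<\tau\}\in\F_t$, part (b) gives $T_{\sigma_m}=T_{\sigma_n}$ for all $m\ge n$. On this event, therefore, $\tau=T_{\sigma_n}$ and $R_t(\tau)\ge G_t$. Taking the union over $n$ shows that $\tau$ is sustainable from $\sigma$. Thus $\tau=T_\sigma$.
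\end{proof}

By Lemma \ref{flow}, the process $t\mapsto\inf\{T_q:q>t,\ q\in\mathbb Q\}$ is nondecreasing and right-continuous, and its value at any stopping time $\sigma$ is $T_\sigma$. We denote it by $(T_t)$. It is in general not adapted. Define $V$, $\psi$ and $L$ as the optional projections of
$$\delta(T_t-t)G_{T_t},\qquad k(T_t-t)G_{T_t},\qquad e^{-(T_t-t)},$$
respectively. These three processes are right-continuous. Moreover, $V_\sigma=R_\sigma(T_\sigma)\ge G_\sigma$ on $\{\sigma<\infty\}$, and $0\le\psi\le\rho V$.

\begin{proposition}\label{optimal}
Under {\rm(H1)--(H2)}, the policy $\Sigma^*=\{L=1\}$ has entry times $T_\sigma$ and is an optimal mild equilibrium with value $V$. The entry times of any mild equilibrium satisfy $D_\sigma\le T_\sigma$.
\end{proposition}
\begin{proof}
For a stopping time $\theta$ we have $\{T_\theta=\theta\}\in\F_\theta$. So, on $\{\theta<\infty\}$, the events $\{L_\theta=1\}$ and $\{T_\theta=\theta\}$ coincide. By Lemma \ref{flow}(b), $T_\sigma\in\Sigma^*$ whenever it is finite. By the same lemma and the section theorem, the optional set $\Sigma^*\cap[\sigma,T_\sigma)$ is evanescent. Hence the entry time is $T_\sigma$, and $\Sigma^*$ is mild.

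Now take any mild equilibrium. On $\{\sigma\le t\le D_\sigma\}$ we have $D_t=D_\sigma$, so $R_t(D_\sigma)=R_t(D_t)\ge G_t$. Thus $D_\sigma$ is sustainable from $\sigma$, and $D_\sigma\le T_\sigma$. Since $T_\sigma$ is sustainable from $D_\sigma$, Lemma \ref{lattice}(a) gives $R_\sigma(D_\sigma)\le R_\sigma(T_\sigma)=V_\sigma$.
\end{proof}

\section{The connection between optimal equilibria and conditional reflection}

We now freeze the process $\psi$ and regard it as a running reward in a problem with the constant discount rate $\rho$. Put
$$N_t=e^{-\rho t}V_t+\int_0^te^{-\rho u}\psi_u\,du .$$
Since $V_t\le\E_t[\Xi]/\delta(t)$, the process $N$ is of class (D) on compact intervals. The next lemma compares the frozen problem with the original one.

\begin{lemma}\label{identity}
Let $\sigma\le\theta$ be bounded stopping times, and put
$$\Delta_u=k(T_\theta-u)G_{T_\theta}-k(T_u-u)G_{T_u},\qquad \sigma\le u\le\theta.$$
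Then
\begin{equation}\label{id}
e^{-\rho\sigma}\big(R_\sigma(T_\theta)-V_\sigma\big)=\E_\sigma[N_\theta-N_\sigma]+\E_\sigma\Big[\int_\sigma^\theta e^{-\rho u}\Delta_u\,du\Big].
\end{equation}
Moreover, $\Delta_u=0$ on $\{T_u\ge\theta\}$, $du\otimes d\PP$-a.e.
\end{lemma}
\begin{proof}
The derivative of $u\mapsto-e^{-\rho u}\delta(t-u)$ is $e^{-\rho u}k(t-u)$. Hence, for $t\ge\theta$,
$$e^{-\rho\sigma}\delta(t-\sigma)=e^{-\rho\theta}\delta(t-\theta)+\int_\sigma^\theta e^{-\rho u}k(t-u)\,du .$$
Take $t=T_\theta$, multiply by $G_{T_\theta}$ and condition on $\F_\sigma$. This gives \eqref{id}, because $\psi_u$ may be replaced by $k(T_u-u)G_{T_u}$ in the conditional expectation of the integral. All terms are integrable by \eqref{bounds}. Finally, $T_u=T_\theta$ on $\{u\le\theta\le T_u\}$ by Lemma \ref{flow}.
\end{proof}

We recall a classical fact on optimal stopping \cite{EK}. Let $H$ be right-continuous, adapted and of class (D) on a compact interval $[a,b]$. Its Snell envelope $Z$ is a right-continuous supermartingale with $Z\ge H$ and $Z_b=H_b$. For $\eta>0$ and $\theta=\inf\{t\ge a:Z_t\le H_t+\eta\}$, the process $Z$ is a martingale on $[a,\theta]$, and $Z_\theta\le H_\theta+\eta$.

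\begin{theorem}\label{reflected}
Under {\rm(H1)--(H2)}, $N$ is a supermartingale. Let $f=\psi-\rho V$, which is the optional projection of $\delta'(T_t-t)G_{T_t}$. There are a martingale $M$ and a predictable nondecreasing process $K$, both null at zero, such that
\begin{equation}\label{rbsde}
\left\{
\begin{aligned}
&V_t=V_b+\int_t^bf_u\,du+K_b-K_t-(M_b-M_t),\quad 0\le t\le b<\infty,\\
&V\ge G,\qquad\int_0^\infty(V_{t-}-G_{t-})\,dK_t=0 .
\end{aligned}
\right.
\end{equation}
\end{theorem}
\begin{proof}
Step 1. We bound the error caused by freezing on a short interval. For $h>0$, put
$$\varepsilon(h)=\max_{0\le s\le h}\frac{k(s)}{\delta(s)},\qquad N^h_t=N_t-\varepsilon(h)\int_0^te^{-\rho u}V_u\,du .$$
Note that $\varepsilon(h)\to0$ as $h\downarrow0$. Let $\sigma\le\theta\le\sigma+h$ be bounded stopping times. If $\Delta_u\neq0$, then $T_u<\theta$, and so $T_u-u\le h$. Since $k\ge0$ and $G\ge0$, it follows that
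$$\Delta_u\ge-\varepsilon(h)\,\delta(T_u-u)G_{T_u}.$$
Substituting this in \eqref{id}, we obtain
\begin{equation}\label{lower}
e^{-\rho\sigma}\big(R_\sigma(T_\theta)-V_\sigma\big)\ge\E_\sigma[N^h_\theta-N^h_\sigma].
\end{equation}

Step 2. We show that $N^h$ is a supermartingale. Fix $a\ge0$ and $\eta>0$. Let $Z$ be the Snell envelope of $N^h$ on $[a,a+h]$, and let
$$\theta=\inf\{t\ge a:Z_t\le N^h_t+\eta\}.$$
For every stopping time $\sigma$ with $a\le\sigma\le\theta$,
\begin{equation}\label{snell}
\E_\sigma[N^h_\theta]\ge\E_\sigma[Z_\theta]-\eta=Z_\sigma-\eta .
\end{equation}
On $\{\sigma<\theta\}$ the right side exceeds $N^h_\sigma$. There, \eqref{lower} gives $R_\sigma(T_\theta)\ge V_\sigma\ge G_\sigma$. Taking $\sigma=t\wedge\theta$, we get $R_t(T_\theta)\ge G_t$ for $a\le t<\theta$. The same inequality holds for $t\ge\theta$ by the definition of $T_\theta$. So $T_\theta$ is sustainable from $a$.

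By maximality, $T_\theta\le T_a$. The reverse inequality is Lemma \ref{flow}(b). Therefore $R_a(T_\theta)=V_a$, and \eqref{lower} with $\sigma=a$ reads $\E_a[N^h_\theta]\le N^h_a$. Together with \eqref{snell}, this gives $Z_a\le N^h_a+\eta$.

As $\eta$ is arbitrary, $Z_a=N^h_a$. Hence $\E_a[N^h_t]\le N^h_a$ for all $t\in[a,a+h]$. This holds for every $a$, so $N^h$ is a supermartingale on $[0,\infty)$. Letting $h\downarrow0$, we conclude that $N$ is a supermartingale.

Step 3. We derive \eqref{rbsde}. Let $N=N_0+\widetilde M-\widetilde K$ be the Doob--Meyer decomposition, and put $dM=e^{\rho t}d\widetilde M$ and $dK=e^{\rho t}d\widetilde K$. Integration by parts gives the first line of \eqref{rbsde}.

For a rational $q\ge0$ and an integer $n\ge q$, apply \eqref{id} with $\sigma=q$ and $\theta=T_q\wedge n$. Then $T_\theta=T_q$ and $\Delta=0$, so $\E[N_\theta]=\E[N_q]$. Thus $dK$ does not charge any of the intervals $(q,T_q]$. Suppose that $t>0$ lies in none of them. Then $q\le T_q<t$ for all rational $q<t$. Since $V_{T_q}=G_{T_q}$, letting $q\uparrow t$ gives $V_{t-}=G_{t-}$. This proves the last condition in \eqref{rbsde}.
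\end{proof}

\begin{remark}
In the setting of Example 1.1, with the policy $\Sigma^*$, we have $V_t=\E[Y_t|\mathcal G_t]$ and $f_t=-\E[\lambda Y_t|\mathcal G_t]$. Then \eqref{rbsde} is the projected equation of a conditionally reflected process, and $K$ is adapted to the observed filtration, as in \cite{HHL}. The process $K$ is also what separates an optimal equilibrium from an arbitrary mild one. For the policy that always stops, the analogue of $N$ is $e^{-\rho t}G_t$, which need not be a supermartingale.
\end{remark}

\begin{theorem}\label{weak}
Under {\rm(H1)--(H2)}, every optimal mild equilibrium is a weak equilibrium. In particular, $\Sigma^*$ is a weak equilibrium.
\end{theorem}
\begin{proof}
Let $\sigma$ be bounded and $0<h\le1$, and apply \eqref{id} with $\theta=\sigma+h$. The first term on the right is nonpositive by Theorem \ref{reflected}. The integrand $\Delta_u$ vanishes unless $T_u<\sigma+h$, which forces $T_\sigma<\sigma+h$. Consequently,
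$$\frac{R_\sigma(T_{\sigma+h})-V_\sigma}{h}\le\E_\sigma[\zeta_h],\qquad
\zeta_h=1_{\{T_\sigma<\sigma+h\}}\sup_{\sigma\le u\le\sigma+h}k(T_{\sigma+h}-u)G_{T_{\sigma+h}} .$$
By \eqref{bounds}, $\zeta_h\le\rho\,\Xi/\delta(\sigma+1)$. On $\{T_\sigma>\sigma\}$, the variable $\zeta_h$ is zero for small $h$. On $\{T_\sigma=\sigma\}$, we have $T_{\sigma+h}\downarrow\sigma$, so $\zeta_h\to0$ because $k(0)=0$. By dominated convergence, $\E_\sigma[\zeta_{h_n}]\to0$ a.s.\ along any sequence $h_n\downarrow0$.

Now consider any optimal mild equilibrium. Its value is $V$, so $V_\sigma=G_\sigma$ on $\{D_\sigma=\sigma\}$. By Proposition \ref{optimal}, $D_{\sigma+h}\le T_{\sigma+h}$. Hence $T_{\sigma+h}$ is sustainable from $D_{\sigma+h}$, and Lemma \ref{lattice}(a) gives $R_\sigma(D_{\sigma+h})\le R_\sigma(T_{\sigma+h})$. The preceding estimate now yields Definition \ref{def}(ii).
\end{proof}

\section{Optimal stopping regions of Markov processes}

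Let $X$ be a Hunt process with infinite lifetime and Borel transition function $(P_t)$ on a locally compact separable metric space $E$. Every conservative Feller process is of this kind. We realize $X$ on the canonical space of c\`adl\`ag paths, with raw filtration $(\F^0_t)$, shifts $(\vartheta_t)$ and laws $(\PP_x)$. In this section and the next, $\E_x$ denotes expectation under $\PP_x$. We assume the following.
\begin{itemize}
\item[\bf(H3)] $g:E\to[0,\infty)$ is continuous. For every $x$, $\E_x[\sup_t\delta(t)g(X_t)]<\infty$ and $\delta(t)g(X_t)\to0$ $\PP_x$-a.s.
\end{itemize}
By quasi-left-continuity, $G=g(X)$ satisfies (H2) under each $\PP_x$. A \emph{region} is a nearly Borel set $S$, identified with the policy $\{t:X_t\in S\}$. By the strong Markov property, it is mild under every $\PP_x$ if and only if \eqref{mild0} holds.

We use two standard results. First, a $1$-excessive function $\ell$ is nearly Borel, and $\ell(X)$ is a.s.\ right-continuous \cite[Chapter II]{BG}. Second, suppose that a Borel function is minimized over the $x$-sections of a Borel subset of a product of Polish spaces, and that each minimum is attained. Then a minimizer can be chosen universally measurably in $x$ \cite[Proposition 7.50]{BS}.

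\begin{theorem}\label{markov}
Under {\rm(H1)} and {\rm(H3)}, there is a finely closed region $S^*$ such that $\Sigma^*=\{t:X_t\in S^*\}$ under every $\PP_x$. It is given by
\begin{equation}\label{Sstar}
S^*=\{x\in E:\ T_0=0\ \ \PP_x\text{-a.s.}\}.
\end{equation}
This region is optimal among all mild equilibria, including history-dependent ones, and it satisfies \eqref{weak0}. Every region that is optimal among mild regions also satisfies \eqref{weak0}.
\end{theorem}
\begin{proof}
Step 1. We choose a version of $T_0$ that does not depend on the starting point. For each rational $q\ge0$, fix a countable algebra $\mathcal A_q$ generating $\F^0_q$, increasing in $q$. Let $\mathcal S$ be the countable set of stopping times $\tau$ with finitely many values, all rational, such that $\{\tau=q\}\in\mathcal A_q$ for each $q$. For $\alpha=(\alpha_n)\in\mathcal S^{\mathbb N}$, put $\tau_\alpha=\liminf_n\alpha_n$. This is an $(\F^0_{t+})$-stopping time, jointly Borel in $(\alpha,\omega)$. Under a given $\PP_x$, every stopping time is a.s.\ equal to some $\tau_\alpha$.

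A stopping time $\tau$ is sustainable from $0$ under $\PP_x$ if and only if
\begin{equation}\label{countable}
\E_x\big[1_A\,\delta(\tau\vee q-q)g(X_{\tau\vee q})\big]\ge\E_x\big[1_A\,g(X_q)\big]
\quad\text{for all rational }q\ge0,\ A\in\mathcal A_q .
\end{equation}
So the pairs $(x,\alpha)$ for which $\tau_\alpha$ is sustainable form a Borel set. On each $x$-section, the Borel function $\E_x[e^{-\tau_\alpha}]$ attains its minimum exactly when $\tau_\alpha=T_0$ $\PP_x$-a.s. Choose a universally measurable minimizer $\alpha(x)$, and define $\widehat T(\omega)=\tau_{\alpha(X_0(\omega))}(\omega)$. Then $\widehat T=T_0$ $\PP_x$-a.s.\ for every $x$.

Step 2. We show that, for each $x$ and $t$,
\begin{equation}\label{terminal}
T_t=t+\widehat T\circ\vartheta_t\quad\PP_x\text{-a.s.}
\end{equation}
Both sides are a.s.\ equal to $(\F^0_{s+})$-stopping times not smaller than $t$. For such a time $\tau$, put $\tau^\omega(\omega')=\tau(\omega\otimes_t\omega')-t$, where $\otimes_t$ denotes concatenation of paths at time $t$. Then $\tau^\omega$ is a stopping time.

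The conditions \eqref{countable} are countably many. By the Markov property, $\tau$ is therefore sustainable from $t$ if and only if $\tau^\omega$ is sustainable from $0$ under $\PP_{X_t(\omega)}$ for $\PP_x$-a.e.\ $\omega$. Applied to the right side of \eqref{terminal}, this gives the inequality $\ge$. Applied to $T_t$, it gives $T_t^\omega\le\widehat T$ $\PP_{X_t(\omega)}$-a.s., which is the inequality $\le$.

Step 3. Put $\ell(x)=\E_x[e^{-\widehat T}]$. By \eqref{terminal} and Lemma \ref{flow},
$$e^{-t}P_t\ell(x)=\E_x[e^{-T_t}]\uparrow\ell(x)\quad\text{as }t\downarrow0 .$$
So $\ell$ is $1$-excessive. By \eqref{terminal} again, $L_t=\ell(X_t)$ a.s.\ for each $t$. Both processes are right-continuous, so they are indistinguishable. Hence $S^*=\{\ell=1\}$ is nearly Borel and finely closed, and it represents $\Sigma^*$.

A region that is optimal among mild regions has the same value as $S^*$. It is thus optimal in the sense of Definition \ref{def}. The remaining assertions follow from Proposition \ref{optimal} and Theorem \ref{weak}.
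\end{proof}

\begin{remark}
As in \cite{HW}, regions in higher dimensions are finely closed rather than closed. For a nondegenerate diffusion on an open interval the two notions coincide. In that case Theorem \ref{markov} gives the implication ``optimal mild $\Rightarrow$ weak'' of \cite{BWZ} for every continuous reward satisfying {\rm(H3)}, with no hypothesis on the boundary of the region or on the regularity of the value.
\end{remark}

\section{Nonexistence of strong equilibria}

In this section $X=W$ is a standard Brownian motion in $\R^d$, and
\begin{equation}\label{weighted}
\delta(t)=\int_{(0,\infty)}e^{-\lambda t}F(d\lambda),\qquad m_j=\int\lambda^jF(d\lambda),
\end{equation}
where $F$ is a probability measure with $m_1<\infty$. Since $e^{-\lambda s}$ and $e^{-\lambda t}$ are both nonincreasing in $\lambda$, they are nonnegatively correlated. So (H1) holds. Also $\delta(t)\to0$, so (H3) holds for every bounded continuous $g\ge0$.

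\subsection{A criterion for radial rewards}

Let $\varphi_\lambda(|x|)$ be the radial solution of $\frac12\Delta\varphi=\lambda\varphi$ on $\R^d$ with $\varphi_\lambda(0)=1$. If $\tau_\eta$ is the first time at which $|W|=\eta$, then
$$\E_x[e^{-\lambda\tau_\eta}]=\varphi_\lambda(|x|)/\varphi_\lambda(\eta),\qquad |x|\le\eta.$$
The function $\varphi_\lambda$ is increasing, and $(r^{d-1}\varphi_\lambda')'=2\lambda r^{d-1}\varphi_\lambda$. Hence $u_\lambda=\varphi_\lambda'/\varphi_\lambda$ satisfies
\begin{equation}\label{riccati}
u_\lambda'+u_\lambda^2+\frac{d-1}{r}u_\lambda=2\lambda,\qquad 0<u_\lambda(r)\le\frac{2\lambda r}{d}\quad(r>0).
\end{equation}
Define $\Lambda(r)=\int u_\lambda(r)F(d\lambda)>0$. For a radial function $g$, we also write $g(r)$ for its profile.

\begin{lemma}\label{criterion}
Let $g$ be positive, bounded, radial and $C^1$. Suppose that
\begin{equation}\label{crit}
g'(r)/g(r)<\Lambda(r)\quad\text{for all }r>0,\qquad
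\delta(h)\E_0[g(W_h)]>g(0)\quad\text{for all small }h>0 .
\end{equation}
Then no strong equilibrium exists under $\PP_0$.
\end{lemma}
\begin{proof}
By \eqref{Sstar}, $S^*$ is invariant under orthogonal transformations. It is nonempty, since otherwise $V_0=0<g(0)$. Let $\eta=\inf\{|y|:y\in S^*\}$. Either $S^*$ contains the sphere of radius $\eta$, or it contains spheres whose radii decrease to $\eta$. Since $|W|$ exceeds $\eta$ immediately after $\tau_\eta$, in both cases $T_0=\tau_\eta$ $\PP_x$-a.s.\ for $|x|\le\eta$.

Suppose that $\eta>0$. Mildness of $S^*$ gives
$$g(\eta)\int\frac{\varphi_\lambda(r)}{\varphi_\lambda(\eta)}F(d\lambda)\ge g(r),\qquad 0\le r\le\eta,$$
with equality at $r=\eta$. We compare the left derivatives at $\eta$, using \eqref{riccati} to differentiate under the integral. This yields $g(\eta)\Lambda(\eta)\le g'(\eta)$, contrary to \eqref{crit}. So $\eta=0$, and $T_0=0$ under $\PP_0$.

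By Proposition \ref{optimal}, every mild equilibrium has $D_0=0$ under $\PP_0$. Its entry time $D_h$ is sustainable from $h$. Lemma \ref{lattice}(a) then gives
$$R_0(D_h)\ge R_0(h)=\delta(h)\E_0[g(W_h)]>g(0)$$
for all small $h$. So the equilibrium is not strong.
\end{proof}

We build rewards as follows. Let $p$ be continuous on $[0,\infty)$, with $0<p<\Lambda$ on some interval $(0,r_0]$. Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ near $0$ and to $0$ on $[r_0,\infty)$. Set
\begin{equation}\label{reward}
g(x)=\exp\Big(\int_0^{|x|}\chi(r)p(r)\,dr\Big).
\end{equation}
Then $g(0)=1$, $g$ is constant outside a ball, and the first condition in \eqref{crit} holds.

\subsection{Dimension two and higher}

\begin{theorem}\label{high}
Let $d\ge2$. Suppose that $F$ is not a Dirac mass and that $m_3<\infty$. Then there is a positive $g\in C^\infty(\R^d)$, constant outside a ball, for which no strong equilibrium exists under $\PP_0$. In particular, there is no strong equilibrium region, and no optimal mild equilibrium is strong.
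\end{theorem}
\begin{proof}
By scaling, $u_\lambda(r)=r^{-1}\Phi(\lambda r^2)$, where $\Phi(z)=u_z(1)$ is analytic near $0$. Matching powers of $r$ in \eqref{riccati}, we find
$$\Phi(z)=\frac{2z}{d}-\frac{4z^2}{d^2(d+2)}+\frac{16z^3}{d^3(d+2)(d+4)}+O(z^4),\qquad z\to0.$$
Since $0\le\Phi(z)\le2z/d$, the remainder after the first two terms is bounded by $Cz^3$ on all of $(0,\infty)$. Dominated convergence therefore gives
$$\Lambda(r)=\frac{2m_1}{d}r-\frac{4m_2}{d^2(d+2)}r^3+\frac{16m_3}{d^3(d+2)(d+4)}r^5+o(r^5).$$

As $F$ is not a Dirac mass, $m_2>m_1^2$ and $m_3>m_1m_2$. Put $n=(m_3+m_1m_2)/2<m_3$. Let $p$ be the polynomial part of the last display, with $m_3$ replaced by $n$. Then $0<p<\Lambda$ on some interval $(0,r_0]$. Since $p$ is odd, the reward \eqref{reward} is smooth. Put
$$A=\frac{m_1}{d},\qquad B=\frac{m_2}{d^2(d+2)},\qquad C=\frac{8n}{3d^3(d+2)(d+4)} .$$
Near the origin, $\log g=A|x|^2-B|x|^4+C|x|^6$. Since $g$ is bounded, we have on all of $\R^d$
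$$g(x)=1+A|x|^2+\big(\tfrac12A^2-B\big)|x|^4+\big(\tfrac16A^3-AB+C\big)|x|^6+O(|x|^8).$$
The moments of $|W_h|$ of orders $2$, $4$ and $6$ are $dh$, $d(d+2)h^2$ and $d(d+2)(d+4)h^3$. Hence
\begin{align*}
\E_0[g(W_h)]={}&1+m_1h+\Big(\frac{(d+2)m_1^2}{2d}-\frac{m_2}{d}\Big)h^2\\
&+\Big(\frac{(d+2)(d+4)m_1^3}{6d^2}-\frac{(d+4)m_1m_2}{d^2}+\frac{8n}{3d^2}\Big)h^3+O(h^4).
\end{align*}
Multiplying by $\delta(h)=1-m_1h+\frac12m_2h^2-\frac16m_3h^3+o(h^3)$, we obtain
\begin{equation}\label{second}
\delta(h)\E_0[g(W_h)]=1+\Big(\frac12-\frac1d\Big)(m_2-m_1^2)h^2+O(h^3).
\end{equation}
For $d\ge3$, this exceeds $1$ when $h$ is small. For $d=2$ the term of order $h^2$ vanishes, and the coefficient of $h^3$ is
$$\tfrac23n-\tfrac12m_1m_2-\tfrac16m_3=\tfrac16(m_3-m_1m_2)>0 .$$
So \eqref{crit} holds in both cases, and Lemma \ref{criterion} applies.
\end{proof}

\begin{remark}
The theorem covers the hyperbolic, generalized hyperbolic and pseudo-exponential discount functions. For $\delta(t)=1/(1+t)$ we have $m_j=j!$ and $n=4$, and the case $d=2$ is Example 1.2.
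\end{remark}

\subsection{Dimension one}

For $d=1$ the coefficient in \eqref{second} is negative, so the preceding construction fails. It can be repaired when the weight has a heavy tail.

\begin{theorem}\label{one}
Let $d=1$ and $F(d\lambda)=(1+\beta)\lambda^{-2-\beta}1_{\{\lambda>1\}}d\lambda$. For every sufficiently small $\beta>0$, there is a positive $g\in C^2(\R)$, constant outside an interval, for which no strong equilibrium exists under $\PP_0$.
\end{theorem}
\begin{proof}
Let $0<\beta<1$. We have
$$\varphi_\lambda(r)=\cosh(\sqrt{2\lambda}\,r)=\prod_{j\ge1}\Big(1+\frac{\lambda r^2}{\kappa_j}\Big),\qquad \kappa_j=\frac{\pi^2(2j-1)^2}{8},\qquad\sum_{j\ge1}\frac1{\kappa_j}=1 .$$
Taking logarithmic derivatives gives
$$2\lambda r-u_\lambda(r)=\sum_{j\ge1}\frac{2\lambda r}{\kappa_j}\cdot\frac{\lambda r^2}{\kappa_j+\lambda r^2}\le2\lambda r\,\frac{\lambda r^2}{\kappa_1+\lambda r^2}.$$
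We integrate against $F$, enlarge the range of integration to $(0,\infty)$, and use $\int_0^\infty z^{-\beta}(1+z)^{-1}dz=\Gamma(\beta)\Gamma(1-\beta)$. For $r>0$, this yields
$$\Lambda(r)>p(r):=2m_1r-2(1+\beta)b\,r^{1+2\beta},\qquad b=\kappa_1^{-\beta}\,\Gamma(\beta)\Gamma(1-\beta).$$
The function $p$ is positive for small $r>0$. The reward \eqref{reward} is of class $C^2$, and
$$g(x)=1+m_1x^2-b|x|^{2+2\beta}+O(x^4)\quad\text{on }\R .$$
On the other hand,
$$\delta(h)=1-m_1h+\int(e^{-\lambda h}-1+\lambda h)F(d\lambda)=1-m_1h+\frac{\Gamma(1-\beta)}{\beta}h^{1+\beta}+O(h^2).$$
Since $\E_0|W_1|^{2+2\beta}=2^{1+\beta}\Gamma(\frac32+\beta)/\sqrt\pi$, we obtain
$$\delta(h)\E_0[g(W_h)]=1+\frac{\Gamma(1-\beta)}{\beta}\big(1-c(\beta)\big)h^{1+\beta}+O(h^2),$$
where
$$c(\beta)=\Gamma(1+\beta)\,\kappa_1^{-\beta}\,\frac{2^{1+\beta}\,\Gamma(\frac32+\beta)}{\sqrt\pi}.$$
We have $c(0)=1$. With $\gamma$ denoting Euler's constant,
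$$c'(0)=2-2\gamma-\log(\pi^2/4)<2-1.154-0.903<0 .$$
Hence $c(\beta)<1$ for small $\beta>0$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{remark}
The first implication in \eqref{chain} thus fails in every dimension, while optimal mild equilibria are always weak. In particular, some additional assumption, such as the one in \cite{BWZ}, is needed for the strong property even on the line. We do not know whether strong equilibria exist for every bounded continuous reward when $d=1$ and $m_2<\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BWZ} E. Bayraktar, Z. Wang and Z. Zhou, \emph{Equilibria of time-inconsistent stopping for one-dimensional diffusion processes}, Math. Finance, 33 (2023); arXiv:2201.07659.

\bibitem{BZZ} E. Bayraktar, J. Zhang and Z. Zhou, \emph{Equilibrium concepts for time-inconsistent stopping problems in continuous time}, Math. Finance, 31 (2021); arXiv:1909.01112.

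\bibitem{BS} D. P. Bertsekas and S. E. Shreve, \emph{Stochastic Optimal Control: The Discrete Time Case}, Academic Press, 1978.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{BCL} A. Bodnariu, S. Christensen and K. Lindensj\"o, \emph{Local time pushed mixed stopping and smooth fit for time-inconsistent stopping problems}, arXiv:2206.15124.

\bibitem{BEH} P. Briand, R. Elie and Y. Hu, \emph{BSDEs with mean reflection}, Ann. Appl. Probab., 28 (2018), pp.~482--510.

\bibitem{CL} S. Christensen and K. Lindensj\"o, \emph{On finding equilibrium stopping times for time-inconsistent Markovian problems}, SIAM J. Control Optim., 56 (2018), pp.~4228--4255.

\bibitem{DM} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential} (1978) and \emph{Probabilities and Potential B} (1982), North-Holland, Chapters IV and VI.

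\bibitem{EWZ} S. Ebert, W. Wei and X. Y. Zhou, \emph{Weighted discounting---On group diversity, time-inconsistency, and consequences for investment}, J. Econom. Theory, 189 (2020).

\bibitem{EK} N. El Karoui, \emph{Les aspects probabilistes du contr\^ole stochastique}, Lecture Notes in Math. 876, Springer, 1981, pp.~73--238.

\bibitem{EKPPQ} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M. C. Quenez, \emph{Reflected solutions of backward SDE's, and related obstacle problems for PDE's}, Ann. Probab., 25 (1997), pp.~702--737.

\bibitem{HHL} Y. Hu, J. Huang and W. Li, \emph{Backward stochastic differential equations with conditional reflection and related recursive optimal control problems}, arXiv preprint, November 2022.

\bibitem{HN} Y.-J. Huang and A. Nguyen-Huu, \emph{Time-consistent stopping under decreasing impatience}, Finance Stoch., 22 (2018), pp.~69--95.

\bibitem{HW} Y.-J. Huang and Z. Wang, \emph{Optimal equilibria for multi-dimensional time-inconsistent stopping problems}, SIAM J. Control Optim., 59 (2021); arXiv:2006.00754.

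\bibitem{HZ} Y.-J. Huang and Z. Zhou, \emph{Optimal equilibria for time-inconsistent stopping problems in continuous time}, Math. Finance, 30 (2020), pp.~1103--1134.

\bibitem{JY} H. Jin and Y. Yang, \emph{General optimal stopping without time consistency}, arXiv:2601.23187.

\bibitem{LY} X. Luo and X. Yu, \emph{Local $W^{2,1}_p$ convergence of penalization for time-inconsistent stopping problems}, arXiv:2610.06997.

\bibitem{S} R. H. Strotz, \emph{Myopia and inconsistency in dynamic utility maximization}, Rev. Econom. Stud., 23 (1955), pp.~165--180.

\bibitem{TWZ} K. S. Tan, W. Wei and X. Y. Zhou, \emph{Failure of smooth pasting principle and nonexistence of equilibrium stopping rules under time inconsistency}, SIAM J. Control Optim., 59 (2021); arXiv:1807.01785.

\end{thebibliography}

\end{document}
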